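\documentclass[12pt,fleqn]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\ptr}[1]{\underline{#1}}

\begin{document}

\title[A short proof for the Ruskey--Williams cycle]{A short proof for the Ruskey--Williams \\ universal cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruskey and Williams proved that a certain recursively defined bitstring describes a Hamilton cycle in the directed Cayley graph of $\mathbb{S}_n$ with generators $(1\ 2\ \cdots\ n)$ and $(1\ 2\ \cdots\ n{-}1)$, and that it can be generated looplessly in $O(n)$ space. We give simpler proofs of both statements. When the symbols are written around a circle, the largest one never moves, and the recursion just spells out each rotation as a run of adjacent exchanges. The loopless algorithm needs only an ordinary counter.
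\end{abstract}

\maketitle

\section{Introduction and motivation}

A recursively defined Hamilton cycle is usually verified by listing its pieces, computing where each piece ends, and checking that the ends fit together. Sometimes a different way of writing the vertices makes these calculations unnecessary.

This note treats one such case. A \emph{universal cycle} for the $(n-1)$-permutations of $[n]=\{1,\ldots,n\}$ is a circular string of $n!$ symbols whose windows of length $n-1$ are exactly those $(n-1)$-permutations. For $n=3$ one may take $321312$. The general notion is due to Chung, Diaconis, and Graham \cite{CDG}. Jackson \cite{Jackson} proved that these cycles exist, and Knuth \cite[Section 7.2.1.2, Exercise 112]{Knuth} asked for an explicit one. Ruskey and Williams \cite{RW} answered with a bitstring $S_n$ that encodes a Hamilton cycle in a Cayley graph on two rotations, together with a loopless algorithm for generating it.

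Stevens and Williams \cite{SW} call the recursive step \emph{recycling}, and combine it with other operations to treat further sets of rotations. Holroyd, Ruskey, and Williams \cite{HRW} study the universal cycles in which every $n$-th symbol is $n$, and relate those that use the shorter rotation least often to spanning trees of the permutohedron. More constructions can be found in \cite{Wong,GSWW,SSTW,CD}.

Our purpose is to prove the results of \cite{RW}, for the same string $S_n$, with less work. There are two simplifications.

\begin{itemize}
\item
\textbf{The largest symbol can be held still.}
The proof in \cite{RW} builds an auxiliary list of permutations in blocks and follows the largest symbol through a block. It then computes the last permutation of the block from powers of the generators, verifies two identities that join consecutive blocks, and matches the list with $S_n$. We keep the induction on $n$ and the blocks, which come with the definition of $S_n$, but we move a pointer instead of rotating the symbols. A block is then visibly a single edge of the smaller graph, carried out one exchange at a time. No auxiliary list, product of generators, or joining identity is needed.
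\item
\textbf{There is time to carry.}
The loopless algorithm in \cite{RW} adapts a loopless algorithm for the multi-radix Gray code, and keeps arrays of digits, directions, and focus pointers. However, only the last bit of a block is ever in doubt. An ordinary counter can finish its carries while the other bits are being output, so one array suffices and no Gray code is involved.
\end{itemize}

The tools themselves are not new. A circular array with a pointer appears in \cite[Section 3]{RW}, after the theorem has been proved, as a way to implement the rotations. The fact that the shorter rotation is an adjacent exchange in the circular order also underlies the permutohedron correspondence of \cite{HRW}, which is the earlier work closest to our argument. Making an algorithm loopless by working ahead is a known technique; see Herter and Rote \cite{HR}. What we add is the observation that these devices reduce each proof to a few lines. No result from the literature is used.

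Section 2 contains the construction and the proof of the main theorem, and Section 3 contains the algorithm. In Section 4 we read off the ranking function from the same picture. Section 5 has some closing remarks.

\section{The explicit construction}

We write permutations as strings. The rotation $\sigma_k=(1\ 2\ \cdots\ k)$ acts on positions: it carries the first symbol to position $k$, and the symbols that are passed move one place to the left. For $n\ge2$, the graph
\[
\Xi_n=\overrightarrow{\mathrm{Cay}}(\{\sigma_n,\sigma_{n-1}\}:\mathbb{S}_n)
\]
has the permutations of $[n]$ as its vertices, with an edge labelled $0$ from $\pi$ to $\sigma_n(\pi)$ and an edge labelled $1$ from $\pi$ to $\sigma_{n-1}(\pi)$. A bitstring $S$ thus determines a walk $\phi(S)$. We start it at $n\ n{-}1\ \cdots\ 1$; any other start merely renames the symbols.

Let $S_2=00$. For $n\ge2$, obtain $S_{n+1}$ from $S_n$ by replacing each bit $x$ with the \emph{block}
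\[
0\,0\,1^{n-2}\,\overline{x},
\]
where $\overline{x}=1-x$ and $1^{n-2}$ is a run of $n-2$ ones. Then $S_n$ has length $n!$. For example,
\[
S_3=001\ 001,\qquad S_4=0011\ 0011\ 0010\ 0011\ 0011\ 0010.
\]

To follow a walk, write the current permutation in cells around a circle, with a pointer at its first symbol. Let the permutation be $a\tau z$, where $a$ and $z$ are single symbols. Advancing the pointer by one cell gives $\tau za$, which is the edge labelled $0$. Exchanging the neighbours $a$ and $z$ before advancing gives $\tau az$, which is the edge labelled $1$. So each bit is obeyed as follows.
\begin{quote}
\emph{With the pointer at cell $j$, exchange the contents of cells $j-1$ and $j$ if the bit is $1$. In either case, advance the pointer.}
\end{quote}

\begin{theorem}[Ruskey and Williams]\label{thm:main}
For every $n\ge2$, the walk $\phi(S_n)$ is a Hamilton cycle in $\Xi_n$.
\end{theorem}

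\begin{proof}
For $n=2$ the walk is $21\to12\to21$. Assume the theorem for $n$, and take a circle with cells $0,1,\ldots,n$. Each permutation of $[n+1]$ can be written on it in exactly one way with the symbol $n+1$ in cell $0$. A vertex of $\Xi_{n+1}$ is therefore a pointer position together with a permutation of $[n]$ in cells $1,\ldots,n$, which we call the \emph{row}.

The pointer starts at cell $0$, and each block of $S_{n+1}$ takes it through one lap:
\[
\begin{array}{l|cccccc}
\text{cell} & 0 & 1 & 2 & \cdots & n-1 & n\\ \hline
\text{bit}  & 0 & 0 & 1 & \cdots & 1 & \overline{x}
\end{array}
\]
Because of the two zeros, cell $0$ is never touched. The run of ones carries the first symbol of the row to cell $n-1$, and the last bit carries it on to cell $n$ exactly when $x=0$. In other words, \emph{the lap moves the row along the edge of $\Xi_n$ labelled $x$}.

By induction, each of the $n!$ rows starts exactly one lap, and the last lap restores the initial row, closing the walk. Now fix a cell $j$. All laps make the same exchanges before the pointer reaches $j$, so their $n!$ rows are still distinct when it gets there. Hence every row occurs exactly once with every pointer position.
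\end{proof}

Table \ref{table:laps} shows the six laps of $\phi(S_4)$.

\begin{table}[ht]
\[
\begin{array}{cc|cccc}
x & \text{block} & j=0 & j=1 & j=2 & j=3\\ \hline
0 & 0011 & \ptr{4}\,321 & 4\,\ptr{3}21 & 4\,3\ptr{2}1 & 4\,23\ptr{1}\\
0 & 0011 & \ptr{4}\,213 & 4\,\ptr{2}13 & 4\,2\ptr{1}3 & 4\,12\ptr{3}\\
1 & 0010 & \ptr{4}\,132 & 4\,\ptr{1}32 & 4\,1\ptr{3}2 & 4\,31\ptr{2}\\
0 & 0011 & \ptr{4}\,312 & 4\,\ptr{3}12 & 4\,3\ptr{1}2 & 4\,13\ptr{2}\\
0 & 0011 & \ptr{4}\,123 & 4\,\ptr{1}23 & 4\,1\ptr{2}3 & 4\,21\ptr{3}\\
1 & 0010 & \ptr{4}\,231 & 4\,\ptr{2}31 & 4\,2\ptr{3}1 & 4\,32\ptr{1}
\end{array}
\]
\caption{The cells during $\phi(S_4)$, one lap per line, with the pointer underlined. Reading circularly from the pointer gives the vertices $4321$, $3214$, $2143$, $1423$, $4213$, and so on.}
\label{table:laps}
\end{table}

Let $U_n$ be the circular string formed by the first symbols of the successive vertices of $\phi(S_n)$. Both rotations move the symbols in positions $2,\ldots,n-1$ one place to the left, so the symbol in position $i\le n-1$ comes first after $i-1$ steps. The windows of $U_n$ of length $n-1$ are thus the $n!$ permutations with their last symbols removed, and $U_n$ is a universal cycle. The underlined symbols in Table \ref{table:laps} spell $U_4$.

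\section{A loopfree algorithm}

An algorithm is \emph{loopless} if, after initialization, it takes constant time from each output to the next. We first express the bits of $S_n$ in terms of a counter; this is essentially the rule behind the counting algorithm of \cite{RW}, which is not loopless. Write an integer $t$ with $0\le t\le n!$ in multi-radix notation as
\[
t=\sum_{k=2}^{n}c_k\,\frac{n!}{k!},\qquad 0\le c_2\le2,\qquad 0\le c_k<k\ \text{ for } k>2 .
\]
The least significant digit is $c_n$, and $c_2=2$ only when $t=n!$. Let $\I{P}\in\{0,1\}$ be the truth value of $P$, and let $\oplus$ be addition modulo $2$.

\begin{lemma}\label{lemma:bit}
Let $1\le t\le n!$, and let $k$ be the largest index with $c_k\ne0$. Then the $t$-th bit of $S_n$ is $\I{c_k>2}\oplus\I{n-k\text{ odd}}$.
\end{lemma}

\begin{proof}
This holds for $S_2=00$, so let $n>2$. If $c_n\neq0$, then the bit is the $c_n$-th one in the string $001^{n-3}$, namely $\I{c_n>2}$. If $c_n=0$, then it is the complement of bit $t/n$ of $S_{n-1}$. The digits of $t/n$ are $c_2,\ldots,c_{n-1}$, so induction applies.
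\end{proof}

The following algorithm outputs one block per round. With each of the $n$ fixed bits of the block it performs at most one carry.

\begin{center}
\fbox{\parbox[b]{.95\linewidth}{
\begin{tabbing}
X \= XX \= XX \= XX \kill
\> $c_2c_3\cdots c_n\leftarrow 0\ 0\ \cdots\ 0$;\\
\> \textbf{repeat}\\
\> \> $k\leftarrow n$;\\
\> \> \textbf{for} $j\leftarrow0$ \textbf{to} $n-1$ \textbf{do}\\
\> \> \> \textsf{output}( $\I{j\ge2}$ );\\
\> \> \> \textbf{if} $k>2$ \textbf{and} $c_k=k-1$ \textbf{then} $c_k\leftarrow0$;\ $k\leftarrow k-1$;\ \textbf{fi};\\
\> \> \textbf{od};\\
\> \> $c_k\leftarrow c_k+1$;\\
\> \> \textsf{output}( $\I{c_k>2}\oplus\I{n-k\text{ even}}$ );\\
\> \textbf{until} $c_2=2$;
\end{tabbing}
}}
\end{center}

\begin{theorem}\label{thm:loopless}
For $n\ge2$, the algorithm outputs $S_{n+1}$. It is loopless, and it stores $O(n)$ integers, each at most $n$.
\end{theorem}

\begin{proof}
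Suppose that round $t$ begins with the digits of $t-1$, as the first round does. Adding $1$ causes at most $n-2$ carries, so the \textbf{for} loop completes them while it outputs $001^{n-2}$. After $c_k$ is incremented, the array holds the digits of $t$, and $k$ is the largest index with $c_k\ne0$. By Lemma \ref{lemma:bit}, the next output is the complement of the $t$-th bit of $S_n$. Thus round $t$ outputs the $t$-th block of $S_{n+1}$, and the algorithm stops after round $n!$.

Every pass through either loop produces an output. Consecutive outputs are therefore separated by a bounded number of assignments, comparisons, increments, decrements, and parity tests. The only variables are $j,k,c_2,\ldots,c_n$.
\end{proof}

To generate $U_{n+1}$ looplessly, also store the circle of Section 2. As each bit is produced, output the symbol under the pointer and then obey the bit. This costs one more array and at most one exchange per step.

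\section{A further property: ranking}

The \emph{rank} of a permutation is the number of steps that the Hamilton cycle takes to reach it. A vertex of $\Xi_{n+1}$ with its pointer at cell $j$, in the lap that starts with row $\pi$, has rank $j+(n+1)\,\mathrm{rank}(\pi)$.

Write the vertex as $\alpha\,(n{+}1)\,\beta$, so that its row is $\beta\alpha$. If $\alpha$ is empty, then $j=0$ and $\pi=\beta$. Otherwise $j=|\beta|+1$, and the exchanges made so far in the lap have rotated the first $|\beta|$ symbols of the row one place to the left. Let $\beta'$ be $\beta$ rotated one place to the right, with $\beta'$ empty if $\beta$ is. We recover the recurrence of \cite[Section 4.2]{RW}:
\[
\mathrm{rank}(\alpha\,(n{+}1)\,\beta)=
\begin{cases}
(n+1)\,\mathrm{rank}(\beta) & \text{if $\alpha$ is empty},\\
|\beta|+1+(n+1)\,\mathrm{rank}(\beta'\alpha) & \text{otherwise},
\end{cases}
\]
with $\mathrm{rank}(21)=0$ and $\mathrm{rank}(12)=1$.

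\section{Final remarks, open problems}

The proof of Theorem \ref{thm:main} accounts for every part of the block $001^{n-2}\overline{x}$. The two zeros protect the new symbol. The ones are the adjacent exchanges common to $\sigma_{n-1}$ and $\sigma_n$. The last bit is complemented because the rotation labelled $0$ is the one that needs a further exchange.

We close with two questions that we have not pursued.
\begin{itemize}
\item
The circle and its pointer determine the rank, and hence the counter. Is there an equally short loopless algorithm for $U_n$ that stores only the circle and a bounded number of indices?
\item
Can a similar argument by laps give a short recursive construction of universal cycles for the $k$-permutations of $[n]$ when $k<n-1$?
\end{itemize}

\end{document}
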